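\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{physics}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Superpolynomial Advantage of Shallow Hybrid Quantum-Classical Photonic Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photonic neural networks are fast and efficient, but few neurons fit on a chip. Simulations by Austin \emph{et al.} indicate that continuous variable quantum layers allow a network to match a classical one with twice as many parameters. Here we prove that, in the same architecture, the saving can exceed every polynomial. On an explicit four-class task, a hybrid network of polynomial size with six quantum layers has accuracy tending to one. Under the decisional Diffie--Hellman assumption, every classical network of polynomial size, at any depth, remains at chance. The hybrid network needs no squeezing, feed-forward or postselection, and a logarithmic number of bits of precision is enough. With single-shot detection and a deeper classical output network, three quantum layers suffice. Behind both results is a form of Shor's order-finding algorithm whose only entangling step is one layer of commuting two-qubit gates. The results are analytical and asymptotic.
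\end{abstract}

\maketitle

\section{Introduction}

Neuromorphic photonics offers high bandwidth and low latency, but the footprint of optical components keeps its networks small~\cite{shastri}. Austin \emph{et al.}~\cite{austin} proposed to ease this limit by replacing the hidden layers with a continuous variable (CV) quantum neural network~\cite{killoran}. They simulated up to five quantum layers on a four-class task. A hybrid network with 120 parameters matched a classical network with 235, and it performed close to ideally at 6.3 bits of precision. Such comparisons, including later ones on small photonic devices~\cite{mckiernan}, concern particular trained networks. They leave open whether a few quantum layers can outperform the best classical network, and by how much.

Rigorous separations are known for other models. Anschuetz and Gao~\cite{anschuetz} prove unconditional memory separations of any fixed polynomial degree in sequence modeling. Liu, Arunachalam and Temme~\cite{liu} obtain a superpolynomial advantage in classification from the hardness of discrete logarithms, using the full circuits of Shor's algorithm~\cite{shor}. The closest work concerns shallow qubit circuits. H{\o}yer and \v{S}palek~\cite{hoyer} implement the quantum part of Shor's algorithm in constant depth with unbounded fan-out. Wu \emph{et al.}~\cite{wu} use that construction to make a single-qubit mean hard to estimate in the worst case, with mid-circuit measurements and a polynomial-time classical controller. Gheorghiu~\cite{gheorghiu} obtains a verifiable sampling advantage in constant depth with unbounded fan-in gates. The constant-depth versions of Shor's algorithm nest many arithmetic subroutines, and the generic depth reduction of Folkertsma and Speelman~\cite{folkertsma} has a stated bound of $10^4$ layers, or $T$-depth 122. None of these works treats the few layers of a photonic network.

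Here, we show that six layers of the architecture of Ref.~\cite{austin} give a superpolynomial advantage over all classical networks, on random samples and with weights that do not depend on the sample. The new ingredient is a way to perform modular exponentiation with a single Ising interaction and weak single-qubit rotations. We then reduce the quantum depth to three by changing the readout. Finally, we bound the precision that the six-layer network requires.

\section{Shallow Hybrid Neural Networks}\label{sec:model}

The network of Ref.~\cite{austin} has $I$ input features and $M$ qumodes. An affine input layer with weights in $[-1,1]$ produces five numbers per qumode. Each number $y$ becomes an amplitude $a_{\max}\mathrm{Sig}(y)$ or a phase $2\pi\,\mathrm{Sig}(y)$, where $\mathrm{Sig}$ is the sigmoid. These set a squeezing gate $\mathcal S$, a displacement $\mathcal D$ and a Kerr gate $\Phi(\kappa)=e^{i\kappa\hat n^2}$, which encode the sample in the vacuum. Each of the $L$ quantum layers then applies an interferometer $\mathcal U_1$, squeezing, an interferometer $\mathcal U_2$, displacements and Kerr gates. Homodyne detectors measure $\hat x_j=(\hat a_j+\hat a_j^\dagger)/2$. Unless stated otherwise, only the means $\langle\hat x_j\rangle$ are passed to the affine output layer and softmax. With $M^2$ phases per interferometer and four outputs, the number of parameters is
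\begin{equation}
P=5M(I+1)+L(2M^2+5M)+4(M+1).\label{eq:P}
\end{equation}
For $I=8$, $M=2$ and $L=1$ this is the 120 parameter network of Ref.~\cite{austin}.

Our task also has four classes, and its size is set by an integer $n$. Fix an $n$-bit prime $p$, a primitive root $\gamma$ modulo $p$, and an element $g$ of prime order $q$, where $q$ grows faster than any polynomial in $n$. To draw a sample, choose the class $c\in\{1,2,3,4\}$ uniformly and form $g_k=g^{v_k}\bmod p$ for $k=1,\dots,7$. Here
\begin{equation}
v_1=1,\qquad v_{3+c}=v_2v_3 \bmod q,
\end{equation}
and the other five exponents are independent and uniform in $\mathbb Z_q$. The features are bits computed from $g_1,\dots,g_7$ in classical polynomial time (Methods~\ref{sec:data}). Hybrid and classical networks receive the same features.

The classical lower bound uses the decisional Diffie--Hellman (DDH) assumption~\cite{boneh} for the chosen sequence of groups. It states that no family of polynomial-size circuits distinguishes $(g^a,g^b,g^{ab})$ from $(g^a,g^b,g^{b'})$, for uniform $a,b,b'$, with more than negligible advantage. Negligible means smaller than every inverse polynomial in $n$.

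The hybrid network stores one qubit in each qumode as the coherent states $\ket{\pm\alpha}$. An interferometer close to the identity then couples all pairs of qubits at once by an arbitrary Ising interaction, and $\Phi(\pi/2)$ acts as a Hadamard gate up to phases (Methods~\ref{sec:hybrid}). The obstacle is that an Ising phase is quadratic in the bits $e$ of a register, whereas a modular product has high degree. We overcome it in two steps (Methods~\ref{sec:phase}). First, the required phase can be written, modulo $2\pi$ and up to a negligible error, as
\begin{equation}
F(e)=\sum_\nu\varepsilon_\nu\cos\theta_\nu(e),\qquad \sum_\nu\varepsilon_\nu^2\le n^{-2},\label{eq:F}
\end{equation}
with polynomially many affine functions $\theta_\nu$. Second, one Ising interaction turns ancilla $\nu$ through the angle $\theta_\nu(e)$. The weak rotations $e^{i\varepsilon_\nu X_\nu}$ then leave the ancillas almost unchanged while multiplying the state by $e^{iF(e)}$.

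\section{Accuracy and Training}

Our main result compares the two kinds of network on this task.

\begin{result}\label{res:main}
(a) For all large $n$ there is a hybrid network with $L=6$ whose accuracy is at least $1-3/q$. Its parameter count and mean photon number are polynomial in $n$, and its parameters can be computed from $(p,q,g,\gamma)$ in polynomial time.

(b) Under the DDH assumption, every family of classical networks of polynomial size and precision, at any depth, has accuracy at most $1/4$ plus a negligible term.
\end{result}

Part (a) is proved in Methods~\ref{sec:six} and part (b) in Methods~\ref{sec:classical}. Together they show that a classical network needs more than any fixed power of $P$ parameters even to reach an accuracy of $0.26$. The bound holds for every setting of the classical weights, so better training or another efficiently computable activation function cannot close the gap. Some assumption is to be expected, since an unconditional proof of (b) would imply $\mathrm P\ne\mathrm{NP}$.

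The hybrid network decides with a wide margin. In units of $\alpha$, the output for the true class is $1-O(1/n)$ and the other three are $O(1/n)$. Polynomially many shots therefore determine the means well enough.

The input and quantum layers are set analytically and use no labelled data. The output layer can be learned. If the classes are renamed by an unknown permutation, stochastic gradient descent on the cross entropy, with the weights clipped to $[-1,1]$, reaches expected accuracy $1-O(1/n)$ after polynomially many samples (Methods~\ref{sec:training}).

\section{Shallower Networks}

Three of the six layers serve to condense the answer into four mean values. They can be removed if the classical part of the network sees individual homodyne outcomes.

\begin{result}\label{res:three}
A hybrid network of polynomial size with $L=3$, single-shot homodyne detection and a multilayer ReLU output network recovers all the exponents $v_k$ from one shot, with probability $1-O(1/n)$. Its accuracy is therefore $1-O(1/n)$.
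\end{result}

For the task of recovering the exponents, the separation needs only the hardness of the discrete logarithm, a weaker assumption than DDH.

One of the remaining layers loads the sample, and two are needed because our Kerr gates give only Hadamard rotations. If the couplings may depend on the instance and arbitrary single-qubit rotations are available, a single entangling step remains.

\begin{result}\label{res:one}
Let $N<2^n$, and let $y$ be a unit of order $r$ modulo $N$. Given $N$ and $y$, a randomized polynomial-time algorithm outputs a real quadratic polynomial $E$ and angles $\beta_j$ with the following property. One computational-basis measurement of
\begin{equation}
e^{-i\sum_j\beta_jX_j}\,e^{iE(Z_1,\dots,Z_M)}\ket{+}^{\otimes M},\label{eq:qaoa}
\end{equation}
followed by polynomial-time processing, yields a fraction $u/r$ with $u$ uniform in $\mathbb Z_r$, up to total variation distance $O(1/n)$.
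\end{result}

This is the whole quantum part of Shor's factoring algorithm~\cite{shor}. Equation~\eqref{eq:qaoa} is a depth-one circuit of the quantum approximate optimization algorithm with qubit-dependent mixing angles. Such circuits were known to be hard to sample to multiplicative error~\cite{farhi}, and Result~\ref{res:one} shows that they can factor integers. One entangling step is optimal unless factoring is classically easy, since without it the state is a product. Both results are proved in Methods~\ref{sec:shallow}.

\section{Robustness to Noise}

Following Ref.~\cite{austin}, we add Gaussian noise of standard deviation $\sigma$ to each parameter $w$ and express it as an effective number of bits,
\begin{equation}
\mathrm{ENOB}=\log_2\Big(1+\frac{w_{\max}-w_{\min}}{\sigma}\Big).
\end{equation}
An analog network could in principle gain its advantage from exponentially precise weights. Ours does not, although it performs arithmetic on $n$-bit numbers.

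\begin{result}\label{res:noise}
If every parameter of the six-layer network, classical or quantum, has $\mathrm{ENOB}\ge21\log_2M+2$, then its accuracy is still at least $1-3/q$, except with negligible probability over the noise.
\end{result}

Thus $O(\log P)$ bits suffice (Methods~\ref{sec:six}), while the classical networks of Result~\ref{res:main} are allowed polynomially many. The Kerr angles dominate our error bound. They also needed the most bits in the simulations of Ref.~\cite{austin}.

\section{Discussion and Conclusion}

We have shown that the twofold saving observed for hybrid photonic networks can become a superpolynomial one, against every classical network, at a depth of six layers. Circuits of linear optics with logarithmically many Kerr \emph{gates} can be simulated in quasi-polynomial time~\cite{guseynov}. Our result shows that, under DDH, a constant number of parallel Kerr \emph{layers} already rules out polynomial-time estimation of a single quadrature mean.

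The result has clear limits. The task is designed for the separation, and we make no claim about the eight-feature data of Ref.~\cite{austin}. The polynomials have very high degree, and we have not optimized them. The sufficient precision and the strong Kerr gates on bright states are far beyond present chips, and optical loss is not part of the noise model. We also do not show that gradient descent finds the quantum layers from a random start. It remains open whether fewer than six layers suffice with mean-value readout.

\section{Methods}

Throughout, $n$ is large and ``polynomial'' means polynomial in $n$.

\subsection{Synthetic Dataset}\label{sec:data}

We describe the features for any modulus $N<2^n$ and any list of polynomially many units $y_1,\dots,y_T\in\{1,\dots,N-1\}$, which we call bases. Let $Q=nT$. Let $m$ run over the first $Q$ primes above $Q$, and let $\Lambda=\prod m$. Each $m$ is $O(Q\log Q)$. Fix a primitive root $r_m$ for each.

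Replace $y_i$ by $y_i+kN$, where $k\in\{0,\dots,Q\}$ is the least value for which no $m$ divides the result. Such a $k$ exists, because a prime $m$ excludes at most one value if $m\nmid N$ and none if $m\mid N$. Now define $\lambda_{im}\in\{0,\dots,m-2\}$ and its bits $f_{imb}$ by
\begin{equation}
r_m^{\lambda_{im}}\equiv y_i \pmod m,\qquad \lambda_{im}=\sum_b2^bf_{imb}.
\end{equation}
Exhaustive search finds them in polynomial time. For $e\in\{0,1\}^T$ put
\begin{equation}
Y(e)=\prod_iy_i^{e_i},\qquad \ell_m(e)=\sum_ie_i\lambda_{im}.
\end{equation}
Then $Y(e)\equiv r_m^{\ell_m(e)}\pmod m$, and
\begin{equation}
0<\frac{Y(e)}{\Lambda}\le\left[\frac{(Q+1)2^n}{(Q+1)^n}\right]^T\le2^{-n}.\label{eq:small}
\end{equation}

For the classification task $N=p$. Let $d=2n+2$ and $K=\lceil16\ln n\rceil$. The \emph{signal} bases are $g_k^{2^j}\bmod p$ for $1\le k\le7$ and $0\le j\le d$, each listed $2K$ times. The \emph{mask} bases are $\gamma^{2^j}\bmod p$ for $0\le j<2n$. The feature vector contains three copies of each bit $f_{imb}$, followed by $n$ ones. The repetition only serves to keep the input weights in $[-1,1]$.

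\subsection{Classical Model}\label{sec:classical}

We allow any classifier that a randomized Boolean circuit of polynomial size can evaluate. This includes ReLU networks of any depth with polynomially many parameters of polynomial bit length. Exact evaluation of such a network adds only polynomially many bits per layer.

Suppose that such a classifier has accuracy $1/4+\eta$. Given a triple $(A,B,C)$, choose $c$ uniformly and set $g_1=g$, $g_2=A$, $g_3=B$ and $g_{3+c}=C$. Fill the other three positions with uniform powers of $g$, compute the features, and accept if the classifier returns $c$.

For a Diffie--Hellman triple the sample has exactly the distribution of the task, so the test accepts with probability $1/4+\eta$. For a uniform triple the features are independent of $c$, so it accepts with probability $1/4$. The DDH assumption makes $\eta$ negligible, which proves Result~\ref{res:main}(b).

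\subsection{Hybrid Model}\label{sec:hybrid}

A \emph{round} on $M$ qubits is a diagonal gate whose phase is a real polynomial of degree at most two in the bits, followed by Hadamard gates $H$ on a chosen subset. In our circuits each qubit starts in $\ket+$ or in $H\ket f$ for a feature bit $f$, and the rounds do not depend on the sample. We assume that $M\ge n$ is polynomial and that $I=O(M)$.

The gates used below are the Kerr gate of Yurke and Stoler~\cite{yurke} and the weak displacement and beam splitter gates for coherent-state qubits~\cite{jeong,ralph}. We need error bounds for all qumodes acting together.

\begin{lemma}\label{lem:optics}
Let $L$ be constant and $\alpha=M^3$. For every $L$-round circuit there is an $L$-layer hybrid network on $M$ qumodes, with mean photon number $O(M^7)$, such that
\begin{equation}
\langle\hat x_j\rangle/\alpha=\langle Z_j\rangle+O(1/M).\label{eq:mean}
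\end{equation}
Up to total variation distance $O(1/M)$, the homodyne outcomes of one shot all exceed $1$ in modulus and their signs follow the $Z$ outcomes of the circuit. These statements remain true if each parameter of the input and quantum layers is shifted by at most $\delta=M^{-17}$.
\end{lemma}

\begin{proof}
Label basis states by their $Z$ eigenvalues $z\in\{\pm1\}^M$, and let $\mathcal E$ be the linear map sending $\ket z$ to the coherent state $\ket{\alpha z}$. Put $R=\alpha\sqrt M$ and $\hat N=\sum_j\hat n_j$.

Take two coherent states within distance $1$ of $\alpha z$ and $\alpha z'$, with $z\ne z'$. Their overlap, and their matrix elements of any monomial of fixed degree in the mode operators, are at most $\mathrm{poly}(M)e^{-\alpha^2/2}$. This is negligible even when summed over all $4^M$ pairs, so cross terms between different $z$ can be dropped. In particular, $\mathcal E$ is an isometry up to a negligible error, and $\|\hat N^k\mathcal E\psi\|=O(R^{2k})$ for unit $\psi$ and $0\le k\le2$.

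\emph{Diagonal gates.} Up to a constant, the phase is $z^{\mathsf T}Jz+h\cdot z$, with $J$ symmetric and all entries of $J$ and $h$ in $[-\pi,\pi]$. Let $\mathcal U_1$ have mode matrix $V=e^{iJ/\alpha^2}$. Since $\|J\|\le\pi M$,
\begin{equation}
\braket{\alpha z}{\alpha Vz}=e^{\alpha^2z^{\mathsf T}(V-1)z}=e^{iz^{\mathsf T}Jz+\rho},
\end{equation}
where $|\rho|\le M\|J\|^2/2\alpha^2=O(M^{-3})$. Likewise,
\begin{equation}
\bra{\alpha z}\mathcal D(ih/2\alpha)\ket{\alpha z}=e^{ih\cdot z-\|h\|^2/8\alpha^2}.
\end{equation}
Each gate thus applies the desired phase to $\ket{\alpha z}$ with norm error $O(M^{-3/2})$. Each moves $\alpha z$ by less than $1$, so the error vectors for different $z$ have negligible overlaps, and the same bound holds for every superposition. The squeezing gates and $\mathcal U_2$ are set to the identity.

\emph{Hadamard gates.} The gate $\Phi(\pi/2)$ equals $1$ on even and $i$ on odd photon numbers. Photon parity exchanges $\ket{\pm\alpha}$, so the gate acts on the qubit exactly as $B=e^{i\pi/4}e^{-i\pi X/4}$. With $\sqrt Z=\mathrm{diag}(1,i)$ we have
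\begin{equation}
H=e^{-i\pi/4}\sqrt Z\,B\,\sqrt Z.\label{eq:H}
\end{equation}
The factors $\sqrt Z$ are absorbed into the neighboring diagonal gates, or dropped before detection. Qubits without a Hadamard gate have $\kappa=0$.

\emph{Encoding.} Take $a_{\max}=2\alpha$. For a qubit that starts in $H\ket f$, with $f=0$ for $\ket+$, let the input layer produce $0$ for the displacement amplitude, $(2f-1)\ln3$ for its phase, $-\ln3$ for the Kerr angle and $-n$ for the squeezing amplitude. The repeated and constant features allow this with weights in $[-1,1]$. The squeezing is negligible, and the state is $\Phi(\pi/2)\ket{i(-1)^f\alpha}$. Multiplying the first mode matrix by $-i$ removes the factor $i$. This leaves $B\ket f$, which equals $H\ket f$ up to a phase and an absorbed $\sqrt Z$.

\emph{Shifted parameters.} Up to a phase, a shifted gate is the intended gate preceded by some $e^{iG}$, which adds an error of at most $\|G\mathcal E\psi\|$. This is $O(\delta R^4)$ for a layer of Kerr gates. It is $O(M^2\delta R^2)$ for an interferometer, whose mode matrix moves by $O(M^2\delta)$, and no larger for squeezing or displacement. The outputs of the input layer move by at most $(I+1)\delta=O(M\delta)$. This costs $O(M\delta R^4)$ in the encoding Kerr gates and $O(M\delta R)$ in the encoding displacements, and the encoding squeezing stays negligible. The total is $O(M^{15}\delta)=O(M^{-2})$.

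\emph{Detection.} Adding the errors gate by gate, the final optical state $\Psi$ satisfies $\|\Psi-\mathcal E\psi\|=O(M^{-3/2})$, where $\psi$ is the output of the circuit.

Consider $(\langle\hat N\rangle+M/2)^{1/2}$, the root of the summed second moments of all quadratures. Interferometers and Kerr gates preserve it, a displacement adds at most its own norm, and squeezing by at most $\delta$ multiplies it by at most $e^\delta$. It is therefore $O(R)$, which bounds the photon number and gives $\|\hat x_j\Psi\|=O(R)$. By the Cauchy--Schwarz inequality, the means of $\hat x_j$ in $\Psi$ and $\mathcal E\psi$ differ by $O(RM^{-3/2})=O(\alpha/M)$. Dropping cross terms gives Eq.~\eqref{eq:mean}.

Finally, every homodyne outcome of $\ket{\alpha z}$ lies within $\alpha/2$ of $\alpha z_j$, except with probability at most $2Me^{-\alpha^2/2}$. Cross terms are again negligible, which gives the single-shot claim.
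\end{proof}

\subsection{Modular Products as Phases}\label{sec:phase}

Multiplying many integers through logarithms modulo small primes is due to Beame, Cook and Hoover~\cite{beame}. We combine it with the explicit Chinese remainder theorem~\cite{bernstein}, which has also been used to save space in Shor's algorithm~\cite{chevignard}. When only a phase is needed, the rounding step of that theorem can be omitted.

\begin{lemma}\label{lem:crt}
For each $t\in\mathbb Z_N$ there is a function $F$ of the form \eqref{eq:F}, with polynomially many terms and $\theta_\nu(e)=\omega_\nu\ell_{m_\nu}(e)+\phi_\nu$, such that for all $e$
\begin{equation}
\big|e^{iF(e)}-e^{2\pi itY(e)/N}\big|\le2\pi\,2^{-n}.
\end{equation}
The numbers $\varepsilon_\nu,\omega_\nu,\phi_\nu,m_\nu$ can be computed in polynomial time from $n$, $N$, $T$ and $t$. They do not depend on the bases.
\end{lemma}

\begin{proof}
Let $c_m(\ell)\in\{0,\dots,m-1\}$ be the residue of $(\Lambda/m)^{-1}r_m^\ell$ modulo $m$, and write $c_m=c_m(\ell_m(e))$. The integer $\sum_mc_m\Lambda/m$ is congruent to $Y=Y(e)$ modulo every $m$, and hence modulo $\Lambda$. Therefore
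\begin{equation}
k=\sum_m\frac{c_m}{m}-\frac Y\Lambda
\end{equation}
is an integer. Let $\tau$ and $\tau_m$ be the fractional parts of $t\Lambda/N$ and $t\Lambda/(mN)$. Modulo $1$,
\begin{align}
\frac{tY}N&=\sum_mc_m\frac{t\Lambda}{mN}-k\frac{t\Lambda}N\equiv\sum_m\tau_mc_m-\tau k\nonumber\\
&=\sum_m\Big(\tau_m-\frac\tau m\Big)c_m+\tau\frac Y\Lambda.
\end{align}
By Eq.~\eqref{eq:small} the last term is at most $2^{-n}$. We can thus take $F(e)=\sum_mF_m(\ell_m(e))$, where $F_m(\ell)=2\pi(\tau_m-\tau/m)c_m(\ell)$.

Each $F_m$ is real, has period $m-1$ and is bounded by $2\pi m$. Its discrete Fourier series is a sum of $m-1$ terms $A\cos(\omega\ell+\phi)$ with $0\le A\le2\pi m$. Split every term into $1+\lceil n^2\sum A^2\rceil$ equal parts, where the sum runs over all terms of all $F_m$. The new amplitudes satisfy $\sum\varepsilon_\nu^2\le n^{-2}$, and their number is polynomial.
\end{proof}

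The next step rests on the fact that a collective observable is nearly sharp on many copies of a state~\cite{hartle}. Write $\ket\theta=(\ket0+e^{i\theta}\ket1)/\sqrt2$, and let
\begin{equation}
\ket{\Theta(e)}=\bigotimes_\nu\ket{\theta_\nu(e)},\qquad W=\bigotimes_\nu e^{i\varepsilon_\nu X_\nu}.
\end{equation}

\begin{lemma}\label{lem:weak}
For all $e$, $\|(W-e^{iF(e)})\ket{\Theta(e)}\|\le\sqrt2/n$.
\end{lemma}

\begin{proof}
We have $\bra\theta e^{i\varepsilon X}\ket\theta=\cos\varepsilon+i\sin\varepsilon\cos\theta$. Both this number and $e^{i\varepsilon\cos\theta}$ lie within $\varepsilon^2/2$ of $1+i\varepsilon\cos\theta$, and both have modulus at most $1$. Replacing one factor at a time gives
\begin{equation}
\big|\bra{\Theta(e)}W\ket{\Theta(e)}-e^{iF(e)}\big|\le\sum_\nu\varepsilon_\nu^2\le n^{-2}.
\end{equation}
The squared norm in the statement is at most twice the left side.
\end{proof}

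The states $\ket e$ are orthogonal, so the same bound holds for any normalized superposition of the states $\ket e\ket{\Theta(e)}$.

\subsection{Phase Readout}\label{sec:readout}

We use Kitaev's phase estimation in parallel form~\cite{kitaev,cleve}. In this subsection the list contains only signal bases, for at most seven units $g_k$ modulo $N$. Define
\begin{equation}
\ket{\psi_t}=2^{-T/2}\sum_ee^{2\pi itY(e)/N}\ket e.
\end{equation}
For uniform $t\in\mathbb Z_N$, the average density matrix has entry $2^{-T}$ if $Y(e)\equiv Y(e')\pmod N$ and zero otherwise. By orthogonality of characters, it equals the uniform mixture of the product states
\begin{equation}
\bigotimes_i\frac{\ket0+\chi(y_i)\ket1}{\sqrt2}\label{eq:chi}
\end{equation}
over the characters $\chi$ of $\mathbb Z_N^*$. We may therefore condition on $\chi$.

For each pair $(k,j)$, measure $K$ of its qubits in the Pauli $X$ basis and the other $K$ in the Pauli $Y$ basis. The two sample means estimate the real and imaginary parts of $\chi(g_k)^{2^j}$. Let $2\pi\tilde\xi_{kj}\in[0,2\pi)$ be the argument of this estimate, or zero if it vanishes, and set
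\begin{align}
D_{kj}&=\mathrm{round}(2\tilde\xi_{kj}-\tilde\xi_{k,j+1}),\\
\zeta_k&=\sum_{j=0}^{d-1}2^{-j-1}D_{kj}.
\end{align}
Each digit $D_{kj}$ depends on only $4K$ outcomes.

\begin{lemma}\label{lem:digits}
With probability $1-O(1/n)$ there are real numbers $\xi_k$, with $|\xi_k|<2$ and $e^{2\pi i\xi_k}=\chi(g_k)$, such that $|\zeta_k-\xi_k|<2^{-2n-1}$ for all $k$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a sample mean errs by $1/2$ or more with probability at most $2e^{-K/8}\le2n^{-2}$. There are $O(n)$ means, so with probability $1-O(1/n)$ none does. Each estimate is then less than $1/\sqrt2$ from its target on the unit circle, and its argument errs by less than $\pi/4$.

Choose $\xi_{kj}$ within $1/8$ of $\tilde\xi_{kj}$ with $e^{2\pi i\xi_{kj}}=\chi(g_k)^{2^j}$. The number $2\xi_{kj}-\xi_{k,j+1}$ is an integer within $3/8$ of $2\tilde\xi_{kj}-\tilde\xi_{k,j+1}$, so it equals $D_{kj}$. The sum telescopes to $\zeta_k=\xi_{k0}-2^{-d}\xi_{kd}$, and we take $\xi_k=\xi_{k0}$.
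\end{proof}

In the classification task $\chi(g)=e^{2\pi iu/q}$ with $u$ uniform in $\mathbb Z_q$, so $q\xi_k$ is an integer congruent to $uv_k$ modulo $q$. For each candidate class $c$ define
\begin{equation}
\Gamma_c=2\pi q(\zeta_2\zeta_3-\zeta_1\zeta_{3+c}).
\end{equation}
In the event of Lemma~\ref{lem:digits}, modulo $2\pi$,
\begin{equation}
\Gamma_c\equiv2\pi u^2(v_2v_3-v_{3+c})/q+O(2^{-n}).
\end{equation}
A nontrivial quadratic Gauss sum modulo $q$ has modulus $\sqrt q$. Averaging over $u$ and the outcomes gives
\begin{equation}
\mathbb E\cos\Gamma_c=
\begin{cases}1-O(1/n),&v_{3+c}\equiv v_2v_3,\\ O(1/n),&\text{otherwise.}\end{cases}\label{eq:test}
\end{equation}

\subsection{The Six-Layer Network}\label{sec:six}

Apply Lemma~\ref{lem:crt} with $t=1$ to the full list of signal and mask bases. The circuit has an exponent qubit $e_i$ for each base and an ancilla $s_\nu$ for each term of $F$. For each feature bit it has a data qubit and a helper qubit $w_{imb}$, both starting in $H\ket{f_{imb}}$. It also has parity qubits, specified below, and four output qubits. All qubits other than the data and helper qubits start in $\ket+$.

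\emph{Round 1.} Apply controlled-$Z$ between each $e_i$ and its helpers, and then $H$ to the data and helper qubits. The data qubits now hold $f_{imb}$ and the helpers hold $w_{imb}=e_i\oplus f_{imb}$. Consequently
\begin{equation}
\ell_m(e)=\sum_{i,b}2^{b-1}(e_i+f_{imb}-w_{imb}).
\end{equation}
Every $\theta_\nu$ is now an affine function of the bits, with coefficients that do not depend on the sample.

\emph{Round 2.} Apply the quadratic phase $\sum_\nu s_\nu\theta_\nu$, which puts the ancillas in $\ket{\Theta(e)}$. Apply $H$ to the ancillas.

\emph{Round 3.} Apply $\prod_\nu e^{i\varepsilon_\nu Z_\nu}$, and then $H$ to the ancillas. With the previous Hadamard gates this makes $W$. By Lemmas~\ref{lem:crt} and~\ref{lem:weak}, the state is within $O(1/n)$ of
\begin{equation}
2^{-T/2}\sum_ee^{2\pi iY(e)/p}\ket e\ket f\ket{w(e)}\ket{\Theta(e)}.\label{eq:state}
\end{equation}

\emph{Round 4.} Apply the phase $-\sum_\nu s_\nu\theta_\nu$, which returns the ancillas to $\ket+$. Apply $\sqrt Z^\dagger$ to the signal qubits that are to be read in the $Y$ basis. Then apply $H$ to all signal and helper qubits.

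Later rounds use these qubits only as controls in the computational basis, so we may treat them as measured. A helper outcome $\mu$ is uniform and contributes the factor $(-1)^{\mu(e_i\oplus f_{imb})}$, which is $Z^\mu$ on qubit $i$ up to a sign. Let $o_i$ be the parity of the outcomes of signal qubit $i$ and all its helpers. The bits $o_i$ are then distributed as $X$ or $Y$ outcomes on the state $2^{-T/2}\sum_ee^{2\pi iY(e)/p}\ket e$.

The mask qubits multiply $Y(e)$, modulo $p$, by $t=\gamma^a$ with $a$ uniform in $\{0,\dots,2^{2n}-1\}$. This $t$ is within $O(2^{-n})$ of uniform on $\mathbb Z_p$. Tracing out the mask thus leaves the mixture of Methods~\ref{sec:readout}, and Eq.~\eqref{eq:test} holds for the bits $o_i$.

\emph{Round 5.} Each $\Gamma_c$ is a linear combination of $O(n^2)$ products of two digits. Such a product depends on at most $8K$ bits $o_i$. Its Walsh expansion writes it exactly as an affine combination of at most $2^{8K}$ parities of these bits, which is polynomially many. Each of them is also a parity of physical qubits. Assign a parity qubit to each, apply controlled-$Z$ between it and the qubits involved, and apply $H$ to it. It now holds that parity.

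\emph{Round 6.} Each $\Gamma_c$ is now affine in the parity qubits. Apply the quadratic phase $\sum_cb_c\Gamma_c$, where $b_c$ is the bit of output qubit $c$, and then $H$ to the output qubits. This gives $\langle Z_c\rangle=\mathbb E\cos\Gamma_c$.

\begin{proof}[Proof of Results~\ref{res:main}(a) and~\ref{res:noise}]
Lemma~\ref{lem:optics} turns the six rounds into six layers. Both $M$ and $I$ are polynomial, and hence so is $P$ by Eq.~\eqref{eq:P}. Every coefficient above comes from a table of polynomial size and can be computed in polynomial time.

Let output neuron $c$ have weight $1$ on output qumode $c$, with all other weights and the biases zero. Except with probability at most $3/q$ over the sample, only the true class has $v_{3+c}\equiv v_2v_3$. By Eqs.~\eqref{eq:mean} and~\eqref{eq:test}, its activation is then $\alpha[1-O(1/n)]$ and the others are $O(\alpha/n)$, so the sample is classified correctly. Since $\langle\hat x_j^2\rangle=O(\alpha^2M)$, Chebyshev's inequality shows that averages over $M^2$ shots give the same decision with probability $1-O(1/M)$.

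Every parameter range is at most $2\alpha=2M^3$, so the ENOB of Result~\ref{res:noise} gives $\sigma\le M^{-18}$. All shifts are then at most $M^{-17}$, except with probability at most $2Pe^{-M^2/2}$. Lemma~\ref{lem:optics} covers the input and quantum layers. Shifts in the output layer change each activation by $O(\alpha M^{-16})$, which does not affect the decision.
\end{proof}

\subsection{Shallower Models}\label{sec:shallow}

\begin{proof}[Proof of Result~\ref{res:three}]
Keep rounds 1 to 3, and move the $\sqrt Z^\dagger$ and Hadamard gates of round 4 into round 3. They do not act on the ancillas, so they commute with $W$. Omit the phase that resets the ancillas, and measure every qubit.

In the state \eqref{eq:state}, the ancilla outcomes $s_\nu$ are uniform and independent of $e$. They leave the phase $\sum_\nu s_\nu\theta_\nu(e)$, which is affine in $e$. Qubit $i$ of Eq.~\eqref{eq:chi} is therefore rotated about $Z$ through the angle
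\begin{equation}
\sum_\nu s_\nu\omega_\nu\lambda_{im_\nu}.\label{eq:byproduct}
\end{equation}
This angle is the same for all copies of a base, and it can be computed from the measured ancillas and data qubits. We subtract it from the estimated argument before forming the digits, and Lemma~\ref{lem:digits} applies unchanged. Rounding $q\zeta_k$ gives $uv_k\bmod q$. Unless $u=0$, which has probability $1/q$, division by $uv_1=u$ gives every $v_k$.

By Lemma~\ref{lem:optics}, the bit of a qumode with outcome $x$ is $\mathrm{ReLU}(-x)-\mathrm{ReLU}(-x-1)$. The remaining processing is a Boolean circuit of polynomial size. Its NOT and AND gates are $\mathrm{ReLU}(1-a)$ and $\mathrm{ReLU}(a+b-1)$, with weights in $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:one}]
Use only the signal bases of $g_1=y$, and draw $t\in\mathbb Z_N$ classically. The $\lambda_{im}$ are now known constants, so no data, helper or mask qubits are needed. The phase $\sum_\nu s_\nu\theta_\nu(e)$ is quadratic. Follow it by $W$ on the ancillas and the basis changes on the exponent qubits. By Eq.~\eqref{eq:H}, each basis change can be taken to be $e^{-i\pi X/4}$ preceded by a diagonal gate, which we include in $E$. This is the state \eqref{eq:qaoa}.

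Correct for the angles \eqref{eq:byproduct} as before. By Lemmas~\ref{lem:crt} to~\ref{lem:digits}, up to total variation distance $O(1/n)$, we obtain $\zeta_1$ within $1/(2N^2)$ of a number congruent to $u/r$ modulo $1$. Here $\chi(y)=e^{2\pi iu/r}$, so $u$ is uniform. Since $r<N$, continued fractions recover $u/r$.
\end{proof}

\subsection{Training}\label{sec:training}

Freeze the input and quantum layers of the six-layer network. The cross entropy is convex in the output weights and biases, with Lipschitz constant $G=O(\alpha\sqrt M)$. The suitably permuted output layer of Methods~\ref{sec:six} has Euclidean norm $2$. Its expected loss is at most $3e^{-\alpha/2}+O(\alpha/q)$, which is negligible.

We use the standard bound for projected stochastic gradient descent~\cite[Ch.~14]{shalev}. Start at zero and take $S$ steps of size $2/(G\sqrt S)$ on fresh samples. The expected loss of the averaged iterate then exceeds that of any feasible point of norm at most $2$ by at most $2G/\sqrt S$. Clipping is the projection onto the feasible box. A misclassified sample has loss at least $\ln2$, so $S=\lceil n^2G^2\rceil$ steps give expected error $O(1/n)$.

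\begin{thebibliography}{99}
\bibitem{shastri} B. J. Shastri \emph{et al.}, Photonics for artificial intelligence and neuromorphic computing, Nat. Photonics \textbf{15}, 102 (2021).
\bibitem{austin} T. Austin, S. Bilodeau, A. Hayman, N. Rotenberg, and B. J. Shastri, Hybrid quantum-classical photonic neural networks, arXiv:2407.02366.
\bibitem{killoran} N. Killoran \emph{et al.}, Continuous-variable quantum neural networks, Phys. Rev. Research \textbf{1}, 033063 (2019).
\bibitem{mckiernan} S. McKiernan and L. Sapienza, Algorithmic advantage on a gate-based photonic quantum neural network, arXiv:2605.10801.
\bibitem{anschuetz} E. R. Anschuetz and X. Gao, Arbitrary polynomial separations in trainable quantum machine learning, arXiv:2402.08606.
\bibitem{liu} Y. Liu, S. Arunachalam, and K. Temme, A rigorous and robust quantum speed-up in supervised machine learning, Nat. Phys. \textbf{17}, 1013 (2021).
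\bibitem{shor} P. W. Shor, Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer, SIAM J. Comput. \textbf{26}, 1484 (1997).
\bibitem{hoyer} P. H{\o}yer and R. \v{S}palek, Quantum fan-out is powerful, Theory Comput. \textbf{1}, 81 (2005).
\bibitem{wu} Y. Wu, Y. Zhang, X. Zhang, C. Wang, and X. Yuan, Quantum advantage with adaptive shallow circuits, arXiv:2608.15545.
\bibitem{gheorghiu} A. Gheorghiu, Verifiable quantum advantage in extremely low depth, arXiv:2609.01448.
\bibitem{folkertsma} M. Folkertsma and F. Speelman, Shallow quantum circuits are deeper than you think, arXiv:2612.02413.
\bibitem{boneh} D. Boneh, The decision Diffie--Hellman problem, in \emph{Algorithmic Number Theory}, LNCS \textbf{1423}, 48 (1998).
\bibitem{farhi} E. Farhi and A. W. Harrow, Quantum supremacy through the quantum approximate optimization algorithm, arXiv:1602.07674.
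\bibitem{guseynov} N. Guseynov, Z. Holmes, and A. Angrisani, Coherent-state propagation: A computational framework for simulating bosonic quantum systems, arXiv:2604.19625.
\bibitem{yurke} B. Yurke and D. Stoler, Generating quantum mechanical superpositions of macroscopically distinguishable states via amplitude dispersion, Phys. Rev. Lett. \textbf{57}, 13 (1986).
\bibitem{jeong} H. Jeong and M. S. Kim, Efficient quantum computation using coherent states, Phys. Rev. A \textbf{65}, 042305 (2002).
\bibitem{ralph} T. C. Ralph, W. J. Munro, and G. J. Milburn, Quantum computation with coherent states, linear interactions and superposed resources, arXiv:quant-ph/0110115.
\bibitem{beame} P. W. Beame, S. A. Cook, and H. J. Hoover, Log depth circuits for division and related problems, SIAM J. Comput. \textbf{15}, 994 (1986).
\bibitem{bernstein} D. J. Bernstein and J. P. Sorenson, Modular exponentiation via the explicit Chinese remainder theorem, Math. Comp. \textbf{76}, 443 (2007).
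\bibitem{chevignard} C. Chevignard, P.-A. Fouque, and A. Schrottenloher, Reducing the number of qubits in quantum factoring, Cryptology ePrint Archive 2024/222.
\bibitem{hartle} J. B. Hartle, Quantum mechanics of individual systems, Am. J. Phys. \textbf{36}, 704 (1968).
\bibitem{kitaev} A. Yu. Kitaev, Quantum measurements and the Abelian stabilizer problem, arXiv:quant-ph/9511026.
\bibitem{cleve} R. Cleve and J. Watrous, Fast parallel circuits for the quantum Fourier transform, in \emph{Proc. 41st FOCS}, 526 (2000).
\bibitem{shalev} S. Shalev-Shwartz and S. Ben-David, \emph{Understanding Machine Learning} (Cambridge University Press, 2014).
\end{thebibliography}

\end{document}
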